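\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of nonexistence for anisotropic equations]{A short proof of the nonexistence of solutions stable outside a compact set for anisotropic quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huynh and Le recently determined ranges of parameters in which the Finsler $p$-Laplace equations $\Delta_p^Hu=u^{-q}$ and $-\Delta_p^Hu=e^u$, $p\ge2$, have no weak solution in $\mathbb{R}^N$ that is stable outside a compact set. We prove their theorem in full using only test functions and the Sobolev inequality. Stability makes a scale-invariant integral converge at infinity. We show that this integral diverges for every solution, stable or not: otherwise the volume of a family of sublevel sets would grow faster than any power, contrary to Chebyshev's inequality. The proof needs no regularity theory, Harnack inequality, comparison principle, or barrier, and the norm $H$ need not be uniformly convex.
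\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation with negative exponent
\begin{equation}\label{eq:sing}
\Delta_p^Hu=u^{-q},\qquad u>0\qquad\text{in }\mathbb{R}^N,
\end{equation}
and the equation with exponential nonlinearity
\begin{equation}\label{eq:exp}
-\Delta_p^Hu=e^u\qquad\text{in }\mathbb{R}^N.
\end{equation}
Here $N\ge2$, $p\ge2$, $q>0$, and $\Delta_p^Hu=\operatorname{div}\mathcal A(\nabla u)$ with $\mathcal A:=\nabla(H^p/p)$. Our only hypothesis on $H$ is the following.
\begin{enumerate}[label=(H)]
\item $H$ is a norm on $\mathbb{R}^N$ whose restriction to $\mathbb{R}^N\setminus\{0\}$ is twice continuously differentiable.
\end{enumerate}
We set
\[
\tau:=\frac p{q+p-1},\qquad \mathcal M(\xi):=D^2(H^p/p)(\xi)\quad(\xi\ne0).
\]
The matrix $\mathcal M(0)$ is zero when $p>2$, and is an arbitrary fixed symmetric positive semidefinite matrix when $p=2$.

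The notions of solution and stability are those of \cite{HL26}. Let $g(t)=-t^{-q}$ for \eqref{eq:sing} and $g(t)=e^t$ for \eqref{eq:exp}. By a weak solution we mean a function $u\in W^{1,p}_{\rm loc}(\mathbb{R}^N)$, positive a.e.\ in the case of \eqref{eq:sing}, such that $g(u)\in L^1_{\rm loc}(\mathbb{R}^N)$ and
\begin{equation}\label{eq:weak}
\int\langle\mathcal A(\nabla u),\nabla\psi\rangle=\int g(u)\psi\qquad\text{for all }\psi\in C^1_c(\mathbb{R}^N).
\end{equation}

\begin{definition}
We call a weak solution $u$ \emph{stable outside the compact set} $K$ when
\begin{equation}\label{eq:stab}
\int g'(u)\phi^2\le Q_u(\phi):=\int\langle\mathcal M(\nabla u)\nabla\phi,\nabla\phi\rangle\qquad\text{for all }\phi\in C^1_c(\mathbb{R}^N\setminus K).
\end{equation}
The \emph{Morse index} of $u$ is the supremum of $\dim X$ over all subspaces $X\subset C^1_c(\mathbb{R}^N)$ such that the inequality in \eqref{eq:stab} fails for every $\phi\in X\setminus\{0\}$.
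\end{definition}

For the Laplacian, solutions of \eqref{eq:exp} that are stable outside a compact set were excluded in dimensions $3\le N\le9$ by Dancer and Farina \cite{DF09}, building on Farina \cite{Far07}. The corresponding results for \eqref{eq:sing} are due to Du and Guo \cite{DG09} and D\'avila and Ye \cite{DY13}. Fazly and Li \cite{FL21} treated \eqref{eq:exp} with $p=2$ for a class of norms. For the $p$-Laplacian, Fazly \cite{Faz11} considered radial solutions, and Guo and Mei \cite{GM16} studied \eqref{eq:sing}. The general theorem was proved by Huynh and Le \cite{HL26}, whose introduction also discusses gaps in earlier arguments for $p>2$.

The threshold for \eqref{eq:sing} is defined through
\begin{equation}\label{eq:D}
D:=\big[N-(q-1)\tau\big]^2-\frac{4p}{p-1}(N-q\tau).
\end{equation}
When $p\le N<\frac{p(p+3)}{p-1}$, exactly one $q\ge0$ makes $D$ vanish, and it is denoted by $q_c(N,p)$. In particular $q_c(p,p)=\frac{(p-2)^2}4$.

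The proof in \cite{HL26} has three stages. Stability first gives the convergence at infinity of $\int u^{-N/\tau}$ or $\int e^{Nu/p}$. The local theory of Serrin and Trudinger \cite{Ser64,Tru67}, fed with a second integral estimate at a higher exponent, then gives continuity and a pointwise bound at infinity. Finally, that bound is contradicted by comparison with barriers that are radial in the dual norm. Our observation is that the conclusion of the first stage is already impossible, so that the other two can be dropped.

\begin{theorem}\label{thm:infinite}
Let $H$ satisfy $(H)$, and let $p\ge2$ and $R_0>0$.
\begin{enumerate}[label=(\alph*)]
\item If $N>q\tau$, every weak solution of \eqref{eq:sing} satisfies $\int_{\{|x|>R_0\}}u^{-N/\tau}=\infty$.
\item If $N>p$, every weak solution of \eqref{eq:exp} satisfies $\int_{\{|x|>R_0\}}e^{Nu/p}=\infty$.
\end{enumerate}
\end{theorem}

The reason is as follows. Let $\mu(t)$ be the volume of $\{u<t\}$ in (a) and of $\{e^{-u/p}<t\}$ in (b). If the integral is finite, $\mu$ grows at most like a power. On the other hand, one test function and a Poincar\'e inequality give $\mu(t/2)=o(\mu(t))$. No stability is involved. From Theorem~\ref{thm:infinite} we obtain the main result of Huynh and Le \cite[Theorem~2]{HL26}.

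\begin{theorem}\label{thm:outside}
Let $H$ satisfy $(H)$, and let $p\ge2$.
\begin{enumerate}[label=(\alph*)]
\item For $p\le N<\frac{p(p+3)}{p-1}$ and $q>q_c(N,p)$, no weak solution of \eqref{eq:sing} is stable outside a compact set.
\item For $p<N<\frac{p(p+3)}{p-1}$, no weak solution of \eqref{eq:exp} is stable outside a compact set.
\end{enumerate}
Hence all weak solutions have infinite Morse index in these ranges.
\end{theorem}

In \cite{HL26} the unit ball of $H$ is also assumed to be uniformly convex, which we do not need. The other theorems of that paper, on sharp pointwise bounds in exterior domains, on \eqref{eq:exp} with $N=p$, and on the sharpness of the thresholds, are neither used nor reproved here.

The estimate that we draw from stability (Proposition~\ref{prop:est}) is not new. It is essentially the scale-invariant case of \cite[Propositions~10 and~11]{HL26}, and it rests on the method of Farina \cite{Far07}, which Damascelli, Farina, Sciunzi, and Valdinoci \cite{DFSV09} adapted to the $p$-Laplacian. We include a complete proof. It is shorter than the one in \cite{HL26}, because we add $\varepsilon$ to $u$ or to $e^{-u/p}$ in place of truncating along tangent lines, and we absorb all gradient terms in one pointwise inequality. As for Theorem~\ref{thm:infinite}, comparing the measures of level sets through the Sobolev inequality is the classical technique of De Giorgi and Stampacchia \cite{Sta65}. For the planar Liouville equation, level sets appear in the lemma of Ding presented by Chen and Li \cite{CL91}. We have not found Theorem~\ref{thm:infinite}, or this route to Theorem~\ref{thm:outside}, in the literature.

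Section~\ref{sec_prelim} contains two elementary inequalities. We prove the integral estimate in Section~\ref{sec_integral}, Theorem~\ref{thm:infinite} in Section~\ref{sec_level}, and Theorem~\ref{thm:outside} in Section~\ref{sec_outside}. The letters $c$ and $C$ denote positive constants, and $B_R$ is the open Euclidean ball of radius $R$ about the origin.

\section{Preliminaries}\label{sec_prelim}

The function $H^p$ is convex, even, and homogeneous of degree $p$. Thus $\mathcal M(\xi)$ is symmetric and positive semidefinite, and for $\xi\in\mathbb{R}^N$ and $s\ne0$
\begin{equation}\label{eq:structure}
\begin{gathered}
\langle\mathcal A(\xi),\xi\rangle=H(\xi)^p\ge c|\xi|^p,\qquad \mathcal M(\xi)\xi=(p-1)\mathcal A(\xi),\\
\mathcal A(s\xi)=|s|^{p-2}s\,\mathcal A(\xi),\qquad \mathcal M(s\xi)=|s|^{p-2}\mathcal M(\xi),\\
|\mathcal A(\xi)|\le C|\xi|^{p-1},\qquad |\mathcal M(\xi)|\le C|\xi|^{p-2},
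\end{gathered}
\end{equation}
where $|\xi|^0=1$.

Every bounded function in $W^{1,p}(\mathbb{R}^N)$ with compact support may be used in \eqref{eq:weak}, and also in \eqref{eq:stab} if its support does not meet $K$. Indeed, its mollifications are uniformly bounded and converge in $W^{1,p}$ and a.e. The gradient terms pass to the limit because $\mathcal A(\nabla u)\in L^{p/(p-1)}_{\rm loc}$ and $\mathcal M(\nabla u)\in L^{p/(p-2)}_{\rm loc}$, the latter space being $L^\infty_{\rm loc}$ if $p=2$. For the remaining terms we use dominated convergence in \eqref{eq:weak} and Fatou's lemma in \eqref{eq:stab}.

We fix $\eta_1\in C^1_c(B_2)$ with $0\le\eta_1\le1$ and $\eta_1=1$ on $B_1$, and we put $\eta_R(x):=\eta_1(x/R)$.

\begin{lemma}\label{lem:point}
Let $a\ge0$ and $b,\kappa>0$ satisfy $(p-1)a^2<\kappa b$. There are $\sigma<\kappa$ and $C$ such that
\[
\langle\mathcal M(\xi)(a\xi+z),a\xi+z\rangle\le\sigma\langle\mathcal A(\xi),b\xi+2z\rangle+C|z|^p\qquad\text{for all }\xi,z\in\mathbb{R}^N.
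\]
\end{lemma}

\begin{proof}
Take $\sigma<\kappa$ with $(p-1)a^2<\sigma b$. By \eqref{eq:structure}, the left-hand side minus the first term on the right equals
\[
-\big[\sigma b-(p-1)a^2\big]H(\xi)^p+2\big[(p-1)a-\sigma\big]\langle\mathcal A(\xi),z\rangle+\langle\mathcal M(\xi)z,z\rangle .
\]
This is at most $-c|\xi|^p+C|\xi|^{p-1}|z|+C|\xi|^{p-2}|z|^2$, hence at most $C|z|^p$ by Young's inequality.
\end{proof}

The second inequality is a standard form of Poincar\'e's inequality, valid for all $N\ge2$.

\begin{lemma}\label{lem:poincare}
If $\varphi\in W^{1,p}(\mathbb{R}^N)$ vanishes outside a set $E$ of finite measure, then
\[
\int|\varphi|^p\le C(N,p)\,|E|^{\frac pN}\int|\nabla\varphi|^p .
\]
\end{lemma}

\begin{proof}
Apply the Sobolev inequality $\|v\|_{N/(N-1)}\le C\|\nabla v\|_1$, which holds for $v\in W^{1,1}(\mathbb{R}^N)$, to $v=|\varphi|^p$. With H\"older's inequality it gives
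\[
\|\varphi\|_p^p\le|E|^{\frac1N}\|v\|_{N/(N-1)}\le C|E|^{\frac1N}\|\varphi\|_p^{p-1}\|\nabla\varphi\|_p .\qedhere
\]
\end{proof}

\section{Integral estimates}\label{sec_integral}

This is the only section in which the stability inequality is used.

\begin{proposition}\label{prop:est}
Let the parameters be as in Theorem~\ref{thm:outside}(a), respectively (b), and let $u$ be a weak solution of \eqref{eq:sing}, respectively \eqref{eq:exp}, that is stable outside $K$. There is $C$ such that, for all $0\le\eta\in C^1_c(\mathbb{R}^N\setminus K)$,
\[
\int u^{-N/\tau}\eta^N\le C\int|\nabla\eta|^N,\qquad\text{respectively}\qquad\int e^{Nu/p}\eta^N\le C\int|\nabla\eta|^N .
\]
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. No constant below depends on $\varepsilon$ or $\eta$. In both cases we use the test functions
\[
\phi:=w^{-a}\eta^{N/2}\quad\text{in \eqref{eq:stab}},\qquad \psi:=w^{-b}\eta^N\quad\text{in \eqref{eq:weak}},
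\]
where $w=u+\varepsilon$ or $w=e^{-u/p}+\varepsilon$, and $a,b\ge0$. They are admissible, since $w^{-a}$ and $w^{-b}$ are bounded Lipschitz functions of $u$ and $N\ge2$. They vanish with their gradients a.e.\ on $\{\eta=0\}$, so integrals involving them are taken over $\{\eta>0\}$. On that set
\begin{equation}\label{eq:grad}
\nabla\phi=\phi\,(a\xi+z),\qquad\nabla\psi=\psi\,(b\xi+2z),\qquad\text{where}\quad\xi:=-\frac{\nabla w}w,\quad z:=\frac N2\frac{\nabla\eta}\eta .
\end{equation}
Also put $d:=N-p$. The upper bound on $N$ says that $d<\frac{4p}{p-1}$.

\medskip\noindent\textit{The negative exponent.} Take
\[
w:=u+\varepsilon,\qquad b:=\frac N\tau-q=\frac d\tau+p-1\ge1,\qquad a:=\frac{b-1}2 .
\]
We first check that $(p-1)a^2<qb$. Substituting $N=(b+q)\tau$ and $p=(q+p-1)\tau$ in \eqref{eq:D}, we find two expressions for $D$:
\[
\frac{4\tau^2}{p-1}\big[(p-1)a^2-qb\big]=D=(d+p\tau)^2-4p\tau-\frac{4pd}{p-1}.
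\]
The last one is a strictly convex function of $\tau$. It is nonpositive at $\tau=0$, because $0\le d<\frac{4p}{p-1}$, and it vanishes at $\tau_c:=p/(q_c(N,p)+p-1)$. Since $q>q_c(N,p)$ means $0<\tau<\tau_c$, we get $D<0$, as required.

We have $\nabla u=-w\xi$ and $\phi^2=w\psi\ge u\psi$. By \eqref{eq:structure} and \eqref{eq:grad}, the equation and the stability inequality give
\begin{gather*}
I:=\int u^{-q}\psi=\int w^{p-1}\psi\,\langle\mathcal A(\xi),b\xi+2z\rangle,\\
qI\le q\int u^{-q-1}\phi^2\le\int w^{p-1}\psi\,\langle\mathcal M(\xi)(a\xi+z),a\xi+z\rangle .
\end{gather*}
Here $I<\infty$, since $u^{-q}\in L^1_{\rm loc}$. Lemma~\ref{lem:point} with $\kappa=q$ therefore yields $(q-\sigma)I\le C\int w^{p-1}\psi|z|^p$. The function $h:=w^{-1/\tau}\eta$ satisfies $h^N=w^{-q}\psi\le u^{-q}\psi$ and $h^{N-p}=w^{p-1}\psi\eta^{-p}$, so
\[
\int h^N\le C\int h^{N-p}|\nabla\eta|^p .
\]
The left-hand side is finite, and H\"older's inequality (not needed if $N=p$) gives $\int h^N\le C\int|\nabla\eta|^N$. We conclude by monotone convergence as $\varepsilon\to0$.

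\medskip\noindent\textit{The exponential.} Take
\[
w:=e^{-u/p}+\varepsilon,\qquad b:=d,\qquad a:=\frac d2 .
\]
Then $(p-1)a^2<pb$, because $0<d<\frac{4p}{p-1}$. Now $\phi^2=\psi$, and \eqref{eq:grad} is read with $\nabla w:=-\frac1pe^{-u/p}\nabla u$. Thus
\[
\nabla u=\lambda\xi,\qquad\text{where}\quad\lambda:=pwe^{u/p}=p(1+\varepsilon e^{u/p})\ge p .
\]
Using $p\lambda^{p-2}\le\lambda^{p-1}$ and $\mathcal M\ge0$, we obtain from the equation and the stability inequality
\begin{gather*}
I:=\int e^u\psi=\int\lambda^{p-1}\psi\,\langle\mathcal A(\xi),b\xi+2z\rangle,\\
pI\le pQ_u(\phi)\le\int\lambda^{p-1}\psi\,\langle\mathcal M(\xi)(a\xi+z),a\xi+z\rangle .
\end{gather*}
Again $I<\infty$, and Lemma~\ref{lem:point} with $\kappa=p$ yields $(p-\sigma)I\le C\int\lambda^{p-1}\psi|z|^p$. The function $h:=\eta/w$ satisfies $\lambda^ph^N=p^pe^u\psi$ and $h^{N-p}=\psi\eta^{-p}$. Since $\lambda\ge1$, it follows that
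\[
\int\lambda^ph^N\le C\int\lambda^ph^{N-p}|\nabla\eta|^p .
\]
The left-hand side is finite, so H\"older's inequality for the measure $\lambda^p\,dx$ gives
\[
\int h^N\le\int\lambda^ph^N\le C\int\lambda^p|\nabla\eta|^N\le C\int(1+\varepsilon^pe^u)|\nabla\eta|^N .
\]
As $\varepsilon\to0$, $h$ increases to $e^{u/p}\eta$, and the right-hand side tends to $C\int|\nabla\eta|^N$ because $e^u\in L^1_{\rm loc}$.
\end{proof}

\section{Growth of sublevel sets}\label{sec_level}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
We treat the two parts together, with the notation
\[
\begin{array}{lllll}
\text{in (a):}\quad & U:=u,\quad & f:=u^{-q},\quad & \beta:=N/\tau,\quad & r:=N/(q\tau);\\[2pt]
\text{in (b):}\quad & U:=e^{-u/p},\quad & f:=e^u,\quad & \beta:=N,\quad & r:=N/p .
\end{array}
\]
In both cases $r>1$, and the integrand in the statement is $f^r=U^{-\beta}$. Suppose that its integral over $\{|x|>R_0\}$ is finite. For $t\ge1$ let
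\[
E_t:=\{U<t\},\qquad\mu(t):=|E_t|,\qquad m(t):=\int_{E_t}f .
\]
Constants in this proof do not depend on $t$, and $o(\cdot)$ refers to $t\to\infty$.

\medskip\noindent\textit{Step 1: volume and mass.} Chebyshev's inequality gives
\begin{equation}\label{eq:poly}
\mu(t)\le|B_{R_0}|+t^\beta\int_{\{|x|>R_0\}}U^{-\beta}\le Ct^\beta .
\end{equation}
Moreover $\mu(t)\to\infty$, because $U$ is finite a.e. For every $R\ge R_0$, H\"older's inequality gives
\[
m(t)\le\int_{B_R}f+\|f\|_{L^r(\mathbb{R}^N\setminus B_R)}\,\mu(t)^{1-\frac1r}<\infty .
\]
We divide by $\mu(t)^{1-1/r}$, which tends to infinity since $r>1$. Letting first $t\to\infty$ and then $R\to\infty$, we get
\begin{equation}\label{eq:mass}
m(t)=o\big(\mu(t)^{1-\frac1r}\big).
\end{equation}

\medskip\noindent\textit{Step 2: the energy of a truncation.} Let $\varphi:=(1-U/t)^+$. This is a Lipschitz function of $u$ with values in $[0,1]$, and both $\varphi$ and $\nabla\varphi$ vanish a.e.\ outside $E_t$. We claim that
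\begin{equation}\label{eq:energy}
\int|\nabla\varphi|^p=o\big(\mu(t)^{1-\frac pN}\big).
\end{equation}
On $E_t$ we have $\nabla u=-t\nabla\varphi$ in (a) and $\nabla u=(pt/U)\nabla\varphi$ in (b). Accordingly, put $\omega:=t^{p-1}$ in (a) and $\omega:=(pt/U)^{p-1}$ in (b). In the second case $1\le\omega\le(pt/U)^p=(pt)^pf$ on $E_t$. Hence $\omega\in L^1(E_t)$ in both cases, by Step~1. The choice $\psi=\varphi\eta_R^p$ in \eqref{eq:weak} gives
\[
\int_{E_t}\omega H(\nabla\varphi)^p\eta_R^p=\int_{E_t}f\varphi\eta_R^p-p\int_{E_t}\omega\varphi\eta_R^{p-1}\langle\mathcal A(\nabla\varphi),\nabla\eta_R\rangle .
\]
The left-hand side is finite, being at most $C\int_{B_{2R}}|\nabla u|^{p-1}|\nabla\varphi|$. By \eqref{eq:structure} and Young's inequality,
\[
\int_{E_t}\omega|\nabla\varphi|^p\eta_R^p\le Cm(t)+CR^{-p}\int_{E_t}\omega .
\]
Letting $R\to\infty$, we find $\int_{E_t}\omega|\nabla\varphi|^p\le Cm(t)$. In (b), where $\omega\ge1$ and $\frac1r=\frac pN$, the claim now follows from \eqref{eq:mass}. In (a), \eqref{eq:poly} gives
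\[
\int|\nabla\varphi|^p\le Ct^{1-p}m(t)\le C\mu(t)^{-\frac{p-1}\beta}m(t),
\]
and the claim follows from \eqref{eq:mass} because $\frac1r+\frac{p-1}\beta=\frac{(q+p-1)\tau}N=\frac pN$.

\medskip\noindent\textit{Step 3: the contradiction.} By Steps 1 and 2, $\varphi\in W^{1,p}(\mathbb{R}^N)$. Since $\varphi\ge\frac12$ on $E_{t/2}$, Lemma~\ref{lem:poincare} and \eqref{eq:energy} give, for $t\ge2$,
\[
2^{-p}\mu(t/2)\le\int\varphi^p\le C\mu(t)^{\frac pN}\int|\nabla\varphi|^p=o\big(\mu(t)\big).
\]
So there is $t_0\ge1$ such that $\mu(t_0)>0$ and $\mu(2t)\ge2^{\beta+1}\mu(t)$ for $t\ge t_0$. Then $\mu(2^kt_0)\ge2^{k(\beta+1)}\mu(t_0)$ for all $k\in\mathbb{N}$, which is incompatible with \eqref{eq:poly}.
\end{proof}

\section{Solutions stable outside a compact set}\label{sec_outside}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
Suppose that $u$ is stable outside a compact set $K\subset B_\rho$. For $R>2\rho$, the function $\eta:=\eta_R-\eta_\rho$ is nonnegative, vanishes on $B_\rho$, and equals $1$ on $B_R\setminus B_{2\rho}$. By scaling, $\int|\nabla\eta|^N=2\int|\nabla\eta_1|^N$ for every such $R$. Applying Proposition~\ref{prop:est} and letting $R\to\infty$, we obtain
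\[
\int_{\{|x|>2\rho\}}u^{-N/\tau}<\infty\quad\text{in (a)},\qquad\int_{\{|x|>2\rho\}}e^{Nu/p}<\infty\quad\text{in (b)}.
\]
Both contradict Theorem~\ref{thm:infinite}, which applies in (a) because $q\tau<p\le N$.

Thus, for any weak solution, the inequality in \eqref{eq:stab} is violated by test functions supported outside arbitrarily large balls. We can select infinitely many of them with mutually disjoint supports. Every nonzero linear combination of these functions also violates the inequality, so the Morse index is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL91}
W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

\bibitem{DFSV09}
L. Damascelli, A. Farina, B. Sciunzi, and E. Valdinoci, \emph{Liouville results for $m$-Laplace equations of Lane--Emden--Fowler type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1099--1119.

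\bibitem{DF09}
E. N. Dancer and A. Farina, \emph{On the classification of solutions of $-\Delta u=e^u$ on $\mathbb{R}^N$: stability outside a compact set and applications}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1333--1338.

\bibitem{DY13}
J. D\'avila and D. Ye, \emph{On finite Morse index solutions of two equations with negative exponent}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{143} (2013), 121--128.

\bibitem{DG09}
Y. Du and Z. Guo, \emph{Positive solutions of an elliptic equation with negative exponent: stability and critical power}, J. Differential Equations \textbf{246} (2009), 2387--2414.

\bibitem{Far07}
A. Farina, \emph{Stable solutions of $-\Delta u=e^u$ on $\mathbb{R}^N$}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 63--66.

\bibitem{Faz11}
M. Fazly, \emph{Effect of weights on stable solutions of a quasilinear elliptic equation}, arXiv:1109.5142.

\bibitem{FL21}
M. Fazly and Y. Li, \emph{Partial regularity and Liouville theorems for stable solutions of anisotropic elliptic equations}, arXiv:2008.04455.

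\bibitem{GM16}
Z. Guo and L. Mei, \emph{Liouville type results for a $p$-Laplace equation with negative exponent}, Acta Math. Sin. (Engl. Ser.) \textbf{32} (2016), 1515--1540.

\bibitem{HL26}
N. V. Huynh and P. Le, \emph{Solutions stable outside a compact set for anisotropic quasilinear equations with negative exponent or exponential nonlinearity}, arXiv:2610.06326.

\bibitem{Ser64}
J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. \textbf{111} (1964), 247--302.

\bibitem{Sta65}
G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--257.

\bibitem{Tru67}
N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. \textbf{20} (1967), 721--747.

\end{thebibliography}

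\end{document}
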